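\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bE{\mathbb{E}}
\newcommand\bR{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\one{\mathbf{1}}
\newcommand\dl{\mathrm{d}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{Tr}

\title{Weak error analysis via cylindrical functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kov\'acs and Lindner used functional It\^o calculus to represent the weak error between a diffusion and an approximating It\^o process, for twice continuously Fr\'echet differentiable functionals of the path with derivatives of polynomial growth. We give a short proof of their formula by ordinary stochastic calculus. For a functional of finitely many values of the path, the formula is the classical one, applied between consecutive observation times. The general case follows by dominated convergence. No non-degeneracy of the noise is needed. We also deduce weak order one of the linearly interpolated Euler scheme, in any dimension and with three derivatives of the functional instead of four.
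\end{abstract}

\noindent\textbf{Keywords:} Weak error, path-dependent functional, cylindrical approximation, Kolmogorov equation, Euler scheme\\
\textbf{MSC 2020:} 60H10, 60H35, 65C30

\section{Introduction}

Let $W$ be a Wiener process in $\bR^m$, let $T>0$, and let $X$ be the $\bR^d$-valued solution of
\begin{equation}\label{eq:SDE}
\dl X(t)=b(X(t))\,\dl t+\sigma(X(t))\,\dl W(t),\qquad X(0)=\xi_0,
\end{equation}
on $[0,T]$. We compare $X$ with an It\^o process
\begin{equation}\label{eq:SDEtilde}
\dl\tilde X(t)=\tilde b(t)\,\dl t+\tilde\sigma(t)\,\dl W(t),\qquad \tilde X(0)=\xi_0,
\end{equation}
whose coefficients may depend on the past, as they do for a numerical scheme. The quantity of interest is $\bE(f(\tilde X)-f(X))$, where $f$ is a functional of the whole path.

The main theorem of Kov\'acs and Lindner \cite[Theorem~7.2]{KL} expresses this error, for a mollified version $f^\eps$ of $f$, as a time integral of the differences between the coefficients of \eqref{eq:SDE} and \eqref{eq:SDEtilde}. We reprove it as Theorem~\ref{thm:main}, with the same assumptions on $f$ and weaker ones on the coefficients. As an application, Theorem~\ref{thm:euler} gives weak order one for the linearly interpolated Euler scheme. It contains \cite[Theorem~8.1]{KL}, where $d=m=1$ and $f$ has four derivatives.

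For functions of the terminal value, the representation is the classical consequence of It\^o's formula and the backward Kolmogorov equation, see Talay and Tubaro \cite{TT}. The proof in \cite{KL} carries out that argument on path space, in the calculus of Dupire \cite{Dup} and Cont and Fourni\'e \cite{CF}. It establishes horizontal differentiability of a value functional and left-continuity of its vertical derivatives. It then invokes the functional It\^o formula, a functional Kolmogorov equation and the Stroock--Varadhan support theorem. Path-dependent Kolmogorov equations also underlie the comparison arguments in \cite{KR,GK} and the weak error analysis in \cite{BJP}. Lifts to an infinite-dimensional state space are used in \cite{FZ} and, for weak errors of Volterra equations, in \cite{BF,DYJ}.

Our ingredients are known. Solving finite-dimensional equations between the observation times of a cylindrical functional is, for example, how Peng constructs the $G$-expectation \cite{Peng}. Cylindrical approximation is used for path-dependent PDEs by Cosso and Russo \cite[Appendix~D]{CR}, and Pag\`es \cite{Pag} proves comparison results for path functionals in discrete time before passing to the limit. The mollifier, the value functional and the formulas for its vertical derivatives are taken from \cite{KL}, though none of the results of that paper is used.

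The idea is to approximate in the error formula itself. That formula contains no time derivative. It involves the test functional only through its values and its first two derivatives, evaluated at paths and in directions that do not depend on the functional. It is therefore preserved under pointwise convergence of these quantities with common polynomial bounds, and it is enough to prove it for functionals of finitely many values of the path. Beyond elementary stochastic calculus, we use only the textbook fact that the solution of \eqref{eq:SDE} is smooth in its initial value.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:reg} computes the vertical derivatives, Section~\ref{sec:kol} recalls the classical Kolmogorov equation with its proof, and Section~\ref{sec:rep} proves the representation. The Euler scheme is treated separately in Section~\ref{sec:euler}.

\section{Preliminaries}\label{sec:prelim}

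\emph{General notation.} We write $\cC$ and $\cD$ for the spaces of continuous and of c\`adl\`ag paths $[0,T]\to\bR^d$, both with the supremum norm $\|\cdot\|$. A process is identified with its random path. For a Banach space $E$, the class $C^k_p(E)$ consists of the $k$ times continuously Fr\'echet differentiable functions $g\colon E\to\bR$ for which there are \emph{growth constants} $K,q\ge1$ with
\[
\|D^jg(x)\|\le K(1+\|x\|)^q,\qquad x\in E,\quad 0\le j\le k.
\]
If $f\in C^k_p(\cC)$ and $A\colon\cD\to\cC$ is linear with norm at most one, then
\begin{equation}\label{eq:chain}
D^j(f\circ A)(x)(y_1,\dots,y_j)=D^jf(Ax)(Ay_1,\dots,Ay_j).
\end{equation}
Hence $f\circ A\in C^k_p(\cD)$, with the same growth constants as $f$. The unit vectors of $\bR^d$ are $e_1,\dots,e_d$, and $C$ is a constant that may change from line to line.

\medskip
\emph{Main assumptions.} The filtration $(\cF_t)$ satisfies the usual conditions, and $W$ is an $(\cF_t)$-Wiener process. The following two assumptions are in force throughout.

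\begin{assumption}\label{ass:X}
The maps $b\colon\bR^d\to\bR^d$ and $\sigma\colon\bR^d\to\bR^{d\times m}$ are smooth, and each of their derivatives of positive order is bounded.
\end{assumption}

\begin{assumption}\label{ass:Xtilde}
The processes $\tilde b$ and $\tilde\sigma$ in \eqref{eq:SDEtilde} are progressively measurable, and $|\tilde b(t)|+|\tilde\sigma(t)|\le C(1+\sup_{s\le t}|\tilde X(s)|)$ for $t\in[0,T]$.
\end{assumption}

These follow from Assumptions~2.1 and~2.2 of \cite{KL}, where $\sigma$ is also non-degenerate and $\tilde b(t)$, $\tilde\sigma(t)$ are Borel functions of $t$ and $\tilde X|_{[0,t]}$. By stopping, Burkholder's inequality and Gronwall's lemma, $\|X\|$ and $\|\tilde X\|$ have moments of all orders. We put
\[
a=\sigma\sigma^\top,\qquad \tilde a=\tilde\sigma\tilde\sigma^\top,\qquad L=b\cdot D_\xi+\tfrac12\tr(a\,D_\xi^2).
\]

\medskip
\emph{The mollifier.} For $\eps>0$ let $\eta_\eps$ be a smooth probability density supported in $[0,\eps]$. As in \cite{KL}, define $M^\eps\colon\cD\to\cC$ and $f^\eps$ by
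\[
(M^\eps x)(t)=\int_0^\eps\eta_\eps(r)\,x((t-r)\vee0)\,\dl r,\qquad f^\eps=f\circ M^\eps.
\]
Directly from the definition,
\begin{equation}\label{eq:M}
\|M^\eps x\|\le\|x\|,\qquad \|M^\eps x\|\le|x(0)|+(\sup\eta_\eps)\int_0^T|x(s)|\,\dl s.
\end{equation}
For $x\in\cC$ we have $M^\eps x\to x$ as $\eps\to0$. So for $f\in C^0_p(\cC)$, dominated convergence gives
\begin{equation}\label{eq:epslimit}
\bE\big(f(\tilde X)-f(X)\big)=\lim_{\eps\to0}\bE\big(f^\eps(\tilde X)-f^\eps(X)\big).
\end{equation}

\section{Vertical derivatives of the value functional}\label{sec:reg}

Let $X^\xi$ solve \eqref{eq:SDE} with initial value $\xi$. We use the following classical result, see \cite[Section~V.2]{IW} or \cite[Section~4.6]{Kun}.

\begin{quote}
\emph{Under Assumption~\ref{ass:X} there is a version of $(X^\xi(s))$ for which, almost surely, all partial derivatives $D^\alpha X^\xi(s)$ in $\xi$ exist and are continuous in $(s,\xi)$. They solve the equations obtained by formally differentiating \eqref{eq:SDE}.}
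\end{quote}

By uniform continuity on compact sets, $\xi\mapsto X^\xi$ is then almost surely smooth as a map into $\cC$. For $\alpha\ne0$, the equation for $D^\alpha X^\xi$ is linear with bounded coefficients. Its initial value does not depend on $\xi$, and its inhomogeneous terms are bounded by a polynomial in the derivatives of orders $1,\dots,|\alpha|-1$. Burkholder's inequality, Gronwall's lemma and induction on $|\alpha|$ therefore give, for every $p\ge1$,
\begin{equation}\label{eq:moments}
\bE\|X^\xi\|^p\le C_p(1+|\xi|)^p,\qquad \sup_{\xi\in\bR^d}\bE\|D^\alpha X^\xi\|^p<\infty\quad(\alpha\ne0).
\end{equation}

Let $S_t\colon\cC\to\cD$ be the shift with $S_ty(s)=0$ for $s<t$ and $S_ty(s)=y(s-t)$ for $s\ge t$. For $t\in[0,T]$ and $x\in\cD$ put
\[
X^{t,x}=\one_{[0,t)}x+S_tX^{x(t)},\qquad J^{t,x}_\alpha=S_tD^\alpha X^\xi\big|_{\xi=x(t)}.
\]
Thus $X^{t,x}$ follows $x$ until time $t$ and then continues as the diffusion. Since \eqref{eq:SDE} is autonomous, $X^{t,x}$ and the $J^{t,x}_\alpha$ have the same joint law as the paths denoted by $X^{t,x}_T$ and $\one_{[t,T]}D^\alpha X^{t,x(t)}_T$ in \cite{KL}. For $g\in C^2_p(\cD)$, the \emph{value functional} and its \emph{vertical derivatives} are
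\[
F^g_t(x)=\bE\,g(X^{t,x}),\qquad \nabla^jF^g_t(x)=D_h^j\,F^g_t(x+h\one_{[t,T]})\big|_{h=0}\quad(h\in\bR^d).
\]
They depend only on $x|_{[0,t]}$.

We differentiate under expectations by the following rule. Suppose that a random function $H$ on a Euclidean space is almost surely $C^1$, and that $H(z)$ and $DH(z)$ are bounded in $L^2$, locally uniformly in $z$. Then $\bE H$ is $C^1$ with derivative $\bE DH$. Indeed, $\bE DH$ is continuous by uniform integrability, and Fubini's theorem applies to $H(z+re_i)-H(z)=\int_0^r\partial_iH(z+ue_i)\,\dl u$.

\begin{lemma}\label{lem:vertical}
For $g\in C^2_p(\cD)$ the first two vertical derivatives exist, and
\begin{align}
(\nabla F^g_t(x))_i&=\bE\big[Dg(X^{t,x})\,J^{t,x}_{e_i}\big],\label{eq:first}\\
(\nabla^2F^g_t(x))_{ij}&=\bE\big[D^2g(X^{t,x})(J^{t,x}_{e_i},J^{t,x}_{e_j})+Dg(X^{t,x})\,J^{t,x}_{e_i+e_j}\big].\label{eq:second}
\end{align}
They are bounded by $C(1+\|x\|)^q$, where $C$ is independent of $(t,x)$ and depends on $g$ only through its growth constants $K,q$.
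\end{lemma}

\begin{proof}
We have $F^g_t(x+h\one_{[t,T]})=\bE\,g(\one_{[0,t)}x+S_tX^{x(t)+h})$. Differentiate twice in $h$ by the chain rule. By H\"older's inequality and \eqref{eq:moments}, the random variable and these derivatives have $L^2$-norms at most $C(1+\|x\|+|h|)^q$. The rule above applies and gives all assertions.
\end{proof}

\section{The Kolmogorov equation between observation times}\label{sec:kol}

We call $g$ \emph{cylindrical} if
\begin{equation}\label{eq:cyl}
g(x)=\varphi(x(t_0),\dots,x(t_n)),\qquad 0=t_0<\dots<t_n=T,\quad\varphi\in C^2_p(\bR^{(n+1)d}).
\end{equation}
For $0\le k<n$, $t\in[t_k,t_{k+1}]$, $y\in\bR^{(k+1)d}$ and $\xi\in\bR^d$ let
\[
v_k(t,y,\xi)=\bE\,\varphi\big(y,X^\xi(t_{k+1}-t),\dots,X^\xi(t_n-t)\big).
\]
With $y=(x(t_0),\dots,x(t_k))$, the definitions give
\begin{equation}\label{eq:Fv}
\begin{aligned}
F^g_t(x)&=v_k(t,y,x(t)), &&t\in[t_k,t_{k+1}],\\
\nabla^jF^g_t(x)&=D^j_\xi v_k(t,y,x(t)), &&t\in(t_k,t_{k+1}],\quad j=1,2.
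\end{aligned}
\end{equation}
The second line holds because a perturbation on $[t,T]$ with $t>t_k$ leaves $y$ unchanged.

\begin{lemma}\label{lem:kol}
The function $v_k$ is $C^1$ in $t$ and $C^2$ in $(y,\xi)$, with jointly continuous derivatives of polynomial growth, and $\partial_tv_k+Lv_k=0$.
\end{lemma}

\begin{proof}
The random variable defining $v_k$ and its first two derivatives in $(y,\xi)$ are almost surely continuous in $(t,y,\xi)$. By \eqref{eq:moments}, their $L^2$-norms grow polynomially in $(y,\xi)$, uniformly in $t$. So we may differentiate twice under the expectation, and the results are jointly continuous by uniform integrability.

Let $t_k\le t-h<t\le t_{k+1}$. The Markov property at time $h$, followed by It\^o's formula for the fixed function $v_k(t,y,\cdot)$, gives
\[
v_k(t-h,y,\xi)=\bE\,v_k(t,y,X^\xi(h))=v_k(t,y,\xi)+\int_0^h\bE\,(Lv_k)(t,y,X^\xi(s))\,\dl s.
\]
Hence the left derivative of $v_k$ in $t$ is $-Lv_k$. A continuous function with a continuous left derivative is $C^1$, and the lemma follows.
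\end{proof}

\section{Error representation}\label{sec:rep}

For $g\in C^2_p(\cD)$ put
\[
R^g(t)=\nabla F^g_t(\tilde X)\cdot\big(\tilde b(t)-b(\tilde X(t))\big)+\tfrac12\tr\Big[\nabla^2F^g_t(\tilde X)\big(\tilde a(t)-a(\tilde X(t))\big)\Big].
\]
Lemma~\ref{lem:vertical} and the linear growth of the coefficients give
\begin{equation}\label{eq:Rbound}
|R^g(t)|\le C(1+\|\tilde X\|)^{q+2},
\end{equation}
where $C$ depends on $g$ only through its growth constants.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:X} and~\ref{ass:Xtilde} hold, let $f\in C^2_p(\cC)$ and $\eps>0$. Then $g=f^\eps$ satisfies
\begin{equation}\label{eq:main}
\bE\big(g(\tilde X)-g(X)\big)=\bE\int_0^TR^g(t)\,\dl t.
\end{equation}
The vertical derivatives in $R^g(t)$ are given explicitly by \eqref{eq:first} and \eqref{eq:second}, evaluated at $x=\tilde X$.
\end{theorem}

These two statements are the two forms of the error formula in \cite[Theorem~7.2]{KL}.

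\begin{proof}
\emph{Step 1: \eqref{eq:main} holds for cylindrical $g$.} Let $g$ be as in \eqref{eq:cyl} and fix $k<n$. The vector $\zeta=(\tilde X(t_0),\dots,\tilde X(t_k))$ is $\cF_{t_k}$-measurable, so $(\zeta,\tilde X(t))$ is an It\^o process on $[t_k,t_{k+1}]$ with constant first component. Apply It\^o's formula to $v_k(t,\zeta,\tilde X(t))$. The stochastic integral has mean zero, since its integrand is bounded by a polynomial in $\|\tilde X\|$. As $\partial_tv_k=-Lv_k$, the drift is
\[
D_\xi v_k\cdot\big(\tilde b(t)-b(\tilde X(t))\big)+\tfrac12\tr\Big[D^2_\xi v_k\,\big(\tilde a(t)-a(\tilde X(t))\big)\Big],
\]
with the derivatives evaluated at $(t,\zeta,\tilde X(t))$. By \eqref{eq:Fv} this is $R^g(t)$ for $t>t_k$, and
\[
\bE F^g_{t_{k+1}}(\tilde X)-\bE F^g_{t_k}(\tilde X)=\bE\int_{t_k}^{t_{k+1}}R^g(t)\,\dl t.
\]
Sum over $k$, and use $F^g_T(\tilde X)=g(\tilde X)$ and $F^g_0(\tilde X)=\bE\,g(X)$.

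\emph{Step 2: passage to $g=f^\eps$.} Let $t_k=kT/n$, and let $P_nx$ be the step path equal to $x(t_k)$ on $[t_k,t_{k+1})$ and to $x(T)$ at $T$. The functional $g_n=f\circ M^\eps P_n$ is cylindrical. It has the same growth constants as $f$, because $M^\eps P_n$ has norm at most one.

For $x\in\cD$, the path $P_nx-x$ vanishes at $0$ and is bounded by $2\|x\|$. It tends to zero at every continuity point of $x$, hence almost everywhere. The second inequality in \eqref{eq:M} therefore shows that $M^\eps P_nx\to M^\eps x$ in $\cC$. By \eqref{eq:chain} and the continuity of $D^jf$,
\begin{equation}\label{eq:pointwise}
D^jg_n(x)(y_1,\dots,y_j)\to D^jg(x)(y_1,\dots,y_j)\qquad\text{for all }x,y_i\in\cD,\quad j=0,1,2.
\end{equation}

Fix $(t,x)$ and write \eqref{eq:first} and \eqref{eq:second} for $g_n$. The random variables under the expectations converge by \eqref{eq:pointwise}. They are dominated by the integrable variable
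\[
K(1+\|X^{t,x}\|)^q\big(\|J^{t,x}_{e_i}\|+\|J^{t,x}_{e_i}\|\,\|J^{t,x}_{e_j}\|+\|J^{t,x}_{e_i+e_j}\|\big).
\]
So $\nabla^jF^{g_n}_t(x)\to\nabla^jF^g_t(x)$ for $j=1,2$. Consequently $R^{g_n}(t)\to R^g(t)$ for all $(t,\omega)$, which also shows that $R^g$ is jointly measurable.

Now let $n\to\infty$ in \eqref{eq:main} for $g_n$. Dominated convergence applies on the right by \eqref{eq:Rbound}, and on the left by \eqref{eq:pointwise} with $j=0$ and the bound $|g_n(x)|\le K(1+\|x\|)^q$.
\end{proof}

\section{Application to the Euler scheme}\label{sec:euler}

Let $0=\tau_0<\dots<\tau_N=T$, with steps $h_n=\tau_{n+1}-\tau_n$ and $\delta=\max_nh_n$. Let $\tilde X$ be the continuous Euler scheme, that is, \eqref{eq:SDEtilde} with
\[
\tilde b(t)=b(\tilde X(\tau_n)),\qquad\tilde\sigma(t)=\sigma(\tilde X(\tau_n)),\qquad t\in[\tau_n,\tau_{n+1}).
\]
Let $Y$ interpolate the values $\tilde X(\tau_n)$ linearly. Then $\|Y\|\le\|\tilde X\|$. The constant in Assumption~\ref{ass:Xtilde} does not depend on the grid, so neither do the moment bounds for $\|\tilde X\|$. All constants below are independent of the grid and of $\eps$.

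\begin{theorem}\label{thm:euler}
Let Assumption~\ref{ass:X} hold, with arbitrary $d$ and $m$, and let $f\in C^3_p(\cC)$. Then $|\bE(f(Y)-f(X))|\le C\delta$.
\end{theorem}

Following \cite{KL}, we split the error at $\tilde X$. The theorem is the sum of the next two propositions.

\subsection{The interpolation error}

\begin{proposition}\label{prop:interp}
If $f\in C^3_p(\cC)$, then $|\bE(f(\tilde X)-f(Y))|\le C\delta$.
\end{proposition}

\begin{proof}
Write $Z=\tilde X-Y=\sum_nZ_n$, where $Z_n=\sigma(Y(\tau_n))B_n$ and
\[
B_n(t)=\one_{[\tau_n,\tau_{n+1}]}(t)\Big(W(t)-W(\tau_n)-\frac{t-\tau_n}{h_n}\big(W(\tau_{n+1})-W(\tau_n)\big)\Big).
\]
The Brownian bridges $B_n$ are symmetric, and $\bE\|B_n\|^p=c_ph_n^{p/2}$. They are independent of each other and of the $\sigma$-algebra $\cG$ generated by $W(\tau_0),\dots,W(\tau_N)$, while $Y$ is $\cG$-measurable. With $Q=D^2f(Y)$, Taylor's formula gives
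\[
f(\tilde X)-f(Y)=Df(Y)Z+\tfrac12Q(Z,Z)+r,\qquad|r|\le C(1+\|\tilde X\|)^q\|Z\|^3.
\]
The $Z_n$ live on disjoint open intervals, so $\bE\|Z\|^6\le\sum_n\bE\|Z_n\|^6\le C\sum_nh_n^3\le C\delta^2$. Hence $\bE|r|\le C\delta$ by the Cauchy--Schwarz inequality. Given $\cG$, the terms $Df(Y)Z$ and $Q(Z_n,Z_l)$, $n\ne l$, have mean zero.

For the diagonal terms, let $\lambda_n$ be the supremum of $|Q(z,z)|$ over all $z\in\cC$ with $\|z\|\le1$ that vanish outside $(\tau_n,\tau_{n+1})$. It is a Lipschitz function of $Q$, hence $\cG$-measurable. We claim that $\sum_n\lambda_n\le\|Q\|$. This follows by a standard averaging over signs, cf.\ \cite[Proposition~1.c.8]{LT}. Choose such a path $z_n$ for each $n$, and let $s_n$ be the sign of $Q(z_n,z_n)$. Then
\[
\sum_n|Q(z_n,z_n)|=2^{-N}\sum_{u\in\{-1,1\}^N}Q\Big(\sum_nu_ns_nz_n,\sum_nu_nz_n\Big)\le\|Q\|,
\]
since both arguments of $Q$ have norm at most one. This proves the claim. Therefore
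\[
|\bE\,Q(Z,Z)|\le\bE\sum_n\lambda_n\,\bE\big(\|Z_n\|^2\,\big|\,\cG\big)\le C\delta\,\bE\big[(1+\|Y\|)^2\|Q\|\big]\le C\delta.\qedhere
\]
\end{proof}

\begin{remark}
The corresponding step in the arXiv version of \cite{KL}, Proposition~8.3, is stated for $f\in C^2_p(\cC)$ and uses the bound $\bE\|Z\|^4\le C\delta^2$. That bound misses a logarithm. For $d=m=1$, $\sigma=1$ and a uniform grid, the midpoint values of $Z$ are $N$ independent centred Gaussian variables of variance $\delta/4$, so $\bE\|Z\|^4\ge c\,\delta^2(\log N)^2$. The argument above avoids this loss by using a third derivative, which is available in \cite[Theorem~8.1]{KL}. We make no claim about Proposition~\ref{prop:interp} for $f\in C^2_p(\cC)$.
\end{remark}

\subsection{The error of the continuous scheme}

\begin{proposition}\label{prop:cont}
If $f\in C^3_p(\cC)$, then $|\bE(f(\tilde X)-f(X))|\le C\delta$.
\end{proposition}

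\begin{proof}
Let $g=f^\eps$. By \eqref{eq:epslimit} and Theorem~\ref{thm:main}, it suffices to show that $|\bE R^g(t)|\le C\delta$ for $t<T$. Let $A_t$ be an entry of $\nabla F^g_t$ or of $\nabla^2F^g_t$. We first show that, for $x,x'\in\cC$,
\begin{equation}\label{eq:Lip}
|A_t(x')-A_t(x)|\le C(1+\|x\|+\|x'\|)^q\sup_{s\le t}|x'(s)-x(s)|.
\end{equation}
Put $z=x'-x$ and $x^\theta=x+\theta z$ for $\theta\in[0,1]$. The derivatives of $X^{t,x^\theta}$ and $J_\alpha^{t,x^\theta}$ in $\theta$ are
\[
\one_{[0,t)}z+\sum_lz_l(t)J^{t,x^\theta}_{e_l}\qquad\text{and}\qquad\sum_lz_l(t)J^{t,x^\theta}_{\alpha+e_l}.
\]
By \eqref{eq:moments}, their $L^p$-norms are at most $C_p\sup_{s\le t}|z(s)|$. Differentiate \eqref{eq:first} or \eqref{eq:second} along $x^\theta$. Each resulting term is the expectation of $D^jg(X^{t,x^\theta})$, $j\le3$, applied to one of these two paths and to $j-1$ of the paths $J^{t,x^\theta}_\alpha$. H\"older's inequality and integration in $\theta$ give \eqref{eq:Lip}.

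Now let $t\in[\tau_n,\tau_{n+1})$ and $\tau=\tau_n$. Up to factors $\frac12$, $R^g(t)$ is a sum of $d+d^2$ terms $A_t(\tilde X)\Delta$, where $\Delta=c(\tilde X(\tau))-c(\tilde X(t))$ and $c\in C^2_p(\bR^d)$ is an entry of $b$ or $a$. With the stopped path $\tilde X^\tau=\tilde X(\cdot\wedge\tau)$,
\[
\bE\big[A_t(\tilde X)\Delta\big]=\bE\big[\big(A_t(\tilde X)-A_t(\tilde X^\tau)\big)\Delta\big]+\bE\big[A_t(\tilde X^\tau)\Delta\big].
\]

The variable $\rho=\sup_{\tau\le s\le t}|\tilde X(s)-\tilde X(\tau)|$ satisfies $\bE\rho^4\le C\delta^2$, and $|\Delta|\le C(1+\|\tilde X\|)\rho$. By \eqref{eq:Lip}, the first term is at most $C\,\bE[(1+\|\tilde X\|)^{q+1}\rho^2]\le C\delta$ in absolute value.

By It\^o's formula, $\Delta$ is a square-integrable martingale increment over $[\tau,t]$ plus a time integral bounded by $C\delta(1+\|\tilde X\|)^3$. The factor $A_t(\tilde X^\tau)$ is $\cF_\tau$-measurable and bounded by $C(1+\|\tilde X\|)^q$. So the martingale increment does not contribute to the second term, which is therefore also at most $C\delta$ in absolute value.
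\end{proof}

\end{document}
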